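\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Wronskians and WKB asymptotics of Stokes matrices\\ on and near the caterpillar line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseev, Neitzke, Xu and Zhou studied the Stokes matrices of an $n\times n$ system with one simple and one double pole. They showed that on the caterpillar line the real parts of the leading WKB exponents of the minors are periods of a degenerate spectral curve. We give a short proof which uses no explicit formula for Stokes matrices, no Poisson geometry and no tropical estimates. Each minor is a Wronskian of three groups of canonical solutions, and each group can be carried to a common point along a path on which it is dominant.

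The argument gives expansions to all orders, phases included. It also applies near the caterpillar line, where it proves the conjecture of the same authors in every rank.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stokes matrices, spectral curves, and the caterpillar line}

Let $\eps>0$, let $u=\diag(u_1,\dots,u_n)$ with $u_1<\dots<u_n$, and let $A$ be a Hermitian matrix. We consider the system
\begin{equation}\label{eq:ode}
\eps\frac{dF}{dz}=\Big(\I u-\frac{1}{2\pi\I}\frac Az\Big)F .
\end{equation}
With $D=z\,d/dz$ and $H(z)=A+2\pi z u$, it reads $\eps DF=\frac{\I}{2\pi}HF$. Its Stokes matrices are an upper triangular matrix $S_+$ and $S_-=S_+^\dagger$. For $1\le i\le k\le n$, let $\Delta^{(k)}_i(S_+)$ be the minor with rows $1,\dots,i$ and columns $k-i+1,\dots,k$. We say that it has a \emph{WKB expansion} if, for some branch of the logarithm,
\[
\log\Delta^{(k)}_i\sim \eps^{-1}\delta^{(k)}_i+x_0+\eps x_1+\cdots\qquad(\eps\to0^+),
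\]
and then we put $l^{(k)}_i=\re\delta^{(k)}_i$ and $l^{(k)}_0=0$. The \emph{spectral curve}, its canonical form and its periods are
\[
\Gamma(u,A)=\{(z,y)\in\mathbb C^\times\times\mathbb C:\det(y-H(z))=0\},\qquad
\omega=\frac{\I}{2\pi}\,y\,\frac{dz}{z},\qquad Z(\gamma)=\oint_\gamma\omega .
\]

We write $M^{(k)}$ for the upper left $k\times k$ corner of a matrix $M$. The eigenvalues of $A^{(k)}$ are $\lambda^{(k)}_1\le\dots\le\lambda^{(k)}_k$, and $t_j=A_{jj}$. The set $\Herm_0(n)$ consists of those $A$ for which the interlacing is strict: $\lambda^{(k+1)}_j<\lambda^{(k)}_j<\lambda^{(k+1)}_{j+1}$.

Adding a scalar to $u$ changes neither $S_\pm$ nor the periods, so we take $u_1=0$. Put
\[
q=(q_2,\dots,q_{n-1}),\qquad q_k=u_k/u_{k+1}.
\]
The limit $u\to u_\cat(t)$ to a point of the \emph{caterpillar line} means $u_2=t$ and $q\to0$. In this limit $S=S_-S_+$ oscillates, and the Stokes matrices on the line are defined by removing the oscillation. Let
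\begin{equation}\label{eq:U}
\begin{gathered}
\rho_k=\frac{u_{k+1}-u_k}{u_k-u_{k-1}},\qquad
L_k=\log S^{(k)}\oplus\eps^{-1}\diag(t_{k+1},\dots,t_n),\\
U=\rho_2^{L_2/2\pi\I}\cdots\rho_{n-1}^{L_{n-1}/2\pi\I}.
\end{gathered}
\end{equation}
For fixed $\eps$, the matrix $USU^{-1}$ has a limit $S^\reg$ as $u\to u_\cat(t)$ \cite[Theorem 1.5]{Xu}.\footnote{We normalize $U$ as in \cite{Xu}. In \cite{ANXZ} it is printed with $\rho_k$ inverted and with a further factor $\eps^{-1}$ in the exponents. Our argument is unaffected if the exponents are multiplied by real constants.} By definition, $S^\reg_+$ is the upper triangular matrix with positive diagonal such that $S^\reg=(S_+^\reg)^\dagger S_+^\reg$. We need the existence of this limit only to give meaning to part (c) below, and we use no other result of \cite{Xu}.

\subsection{The main theorem}

Given cycles $V^{(k)}_j$, we write $C^{(k)}_i=V^{(k)}_{k-i+1}+\dots+V^{(k)}_k$.

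\begin{thm}\label{thm:main}
Let $A\in\Herm_0(n)$ and $t>0$.
\begin{enumerate}
\item[(a)] The family $\Gamma(u,A)$ extends over $u_\cat(t)$. The fiber there has components $\Gamma^{(2)},\dots,\Gamma^{(n)}$, and $\Gamma^{(k)}$ is a projective line with $2k$ punctures. There are loops $V^{(k)}_j$ $(1\le j\le k\le n)$ around punctures with $Z(V^{(k)}_j)=-\lambda^{(k)}_j$. For small $q$ the curve $\Gamma(u,A)$ is smooth, and these loops deform to cycles $V^{(k)}_j(u,A)$ with real periods $-\lambda^{(k)}_j+O(|q|)$.

\item[(b)] For small $q$, every minor $\Delta^{(k)}_i(S_+)$ has a WKB expansion, and
\[
l^{(k)}_i(u,A)=-\tfrac12 Z\big(C^{(k)}_i(u,A)\big).
\]
In particular, $l^{(k)}_i(u,A)\to\frac12\sum_{j=k-i+1}^k\lambda^{(k)}_j$ as $u\to u_\cat(t)$.

\item[(c)] Every minor $\Delta^{(k)}_i(S^\reg_+)$ has a WKB expansion, and
\[
l^{(k)}_i(u_\cat(t),A)=\frac12\sum_{j=k-i+1}^k\lambda^{(k)}_j=-\tfrac12Z\big(C^{(k)}_i\big).
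\]
The eigenvalues of $(S^\reg)^{(k)}$ are exactly $e^{\lambda^{(k)}_j/\eps}$.
\end{enumerate}
In both (b) and (c) the strict rhombus inequalities hold for $1\le i\le k<n$:
\begin{equation}\label{eq:rhombus}
l^{(k+1)}_i+l^{(k)}_{i-1}>l^{(k+1)}_{i-1}+l^{(k)}_i,\qquad
l^{(k+1)}_i+l^{(k)}_i>l^{(k+1)}_{i+1}+l^{(k)}_{i-1}.
\end{equation}
\end{thm}

\subsection{Earlier work and the method of proof}

Parts (a) and (c), together with the limit in (b), are the main theorem of Alekseev, Neitzke, Xu and Zhou \cite[Theorems 1.3--1.5, 2.14 and 3.16]{ANXZ}.\footnote{The factor $\frac12$ is omitted in their Theorem 1.3 and present in its precise form, Theorem 2.14. We write the rhombus inequalities as in \cite{ALL}.} Their proof of (c) rests on Xu's formulas for $S_+^\reg$ in terms of $\Gamma$-functions and on his identity for the eigenvalues \cite{Xu}, both obtained by isomonodromy. It also uses the tropical estimates of \cite{APS}; see also \cite{ALL}. The expansions are computed there for $n\le 3$ and indicated for larger $n$. The limit in (b) is obtained under a conjecture on the existence and uniformity of WKB expansions.

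The period formula in (b) is \cite[Conjecture 1.2]{ANXZ} for $u$ near the caterpillar line. It was established there for $n=2$, and derived from the exact WKB conjecture for $n=3$ and $A$ nearly diagonal. Liu \cite{Liu} has since treated the caterpillar limit by nodal spectral networks, also assuming the exact WKB conjecture. We do not address $u$ far from the line, or the interpretation of \eqref{eq:rhombus} by finite webs.

Our proof writes the conjugate of $\Delta^{(k)}_i$ as a Wronskian of three groups of solutions, normalized at infinity in three directions. We evaluate it at a point $z_*$ of the upper half-plane with $u_{k+1}^{-1}\ll|z_*|\ll u_k^{-1}$. Each group reaches $z_*$ along a path on which it is dominant, so the elementary WKB approximation is valid and no turning point is met. At $z_*$ the three groups occupy complementary sheets, so there is no cancellation. The estimates are uniform in $u$, and we reach the caterpillar line along a sequence on which $U\to\Id$.

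The tools are classical. The Wronskian is an invariant of a triple of flags, as in Fock and Goncharov \cite{FG}. Transporting distinguished solutions to a common point is the method of \cite{GMN} in rank two. Lemma \ref{lem:wkb} combines Kato's adiabatic transport \cite{Kato}, formal diagonalization \cite{Wasow} and Levinson's integral equation \cite{Levinson}. Compare the dissipative paths of \cite{Joye} and the non-critical paths of \cite{KNPS}. Plumbing coordinates like those of Section \ref{sec:curves} appear in \cite{Liu}. What we add is the choice of the three paths, the uniformity in $u$, and the passage to the line.

\subsection{Outline of the paper}

Section \ref{sec:stokes} contains the Wronskian formula. Parts (a), (b) and (c) of Theorem \ref{thm:main} are proved in Sections \ref{sec:curves}, \ref{sec:wkb} and \ref{sec:line} respectively. Throughout, $A\in\Herm_0(n)$ is fixed, and constants are independent of $u$ and $\eps$ unless we say otherwise.

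\section{Stokes matrices and Wronskians}\label{sec:stokes}

In this section we fix conventions, which agree with those of \cite{ANXZ}, and express the minors as Wronskians.

Let $[A]=\diag(t_1,\dots,t_n)$. By the standard theory \cite{BJL,Wasow}, equation \eqref{eq:ode} has unique fundamental solutions $F_+$ on $-\pi<\arg z<\pi$ and $F_-$ on $-2\pi<\arg z<0$ such that
\begin{equation}\label{eq:canonical}
F_\pm(z)\,e^{-\I uz/\eps}\,z^{-\I[A]/2\pi\eps}\to\Id
\end{equation}
as $z\to\infty$ in closed subsectors. Put $\Phi_+=F_+$ and $\Phi_-=F_-e^{-[A]/2\eps}$. The Stokes matrix is defined by
\begin{equation}\label{eq:stokes}
\Phi_+=\Phi_-S_+\qquad\text{in the lower half-plane}.
\end{equation}
It is upper triangular, with diagonal $e^{[A]/2\eps}$.

On the half-line $\pm\mathbb R_{>0}$, the solution $\Phi_\pm$ is asymptotic to the unitary matrix $e^{\I uz/\eps}|z|^{\I[A]/2\pi\eps}$, and the coefficient of \eqref{eq:ode} is skew-Hermitian. Hence $\Phi_\pm$ is unitary on that half-line.

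\begin{lem}\label{lem:wronskian}
Continue $\Phi_\pm$ from $\pm\mathbb R_{>0}$ into the upper half-plane, and let $f^\pm_j$ be its columns. Then
\begin{equation}\label{eq:wronskian}
\overline{\Delta^{(k)}_i(S_+)}\;\det\Phi_+=\det\big(f^+_1,\dots,f^+_{k-i},\ f^-_1,\dots,f^-_i,\ f^+_{k+1},\dots,f^+_n\big).
\end{equation}
\end{lem}

\begin{proof}
By unitarity and Schwarz reflection, the continuation is $(\Phi_\pm(\bar z)^\dagger)^{-1}$. So \eqref{eq:stokes} gives $\Phi_-=\Phi_+S_+^\dagger$ in the upper half-plane, that is, $f^-_j=\sum_l\overline{(S_+)_{jl}}\,f^+_l$. Substitute this into the right side of \eqref{eq:wronskian}. Only the terms with $k-i<l\le k$ contribute.
\end{proof}

\section{Spectral curves}\label{sec:curves}

We first describe the eigenvalues of $H(z)$ in coordinates which remain valid at $q=0$. We then read off the degeneration of the curve and the periods.

\subsection{Small and large sheets}

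For $1\le k\le n$ put
\[
a_k=2\pi zu_k,\qquad b_k=\frac1{2\pi zu_{k+1}},
\]
with $b_n=0$. Thus $a_1=0$, and $a_kb_k=q_k$ for $2\le k<n$. The ratios $u_j/u_l$ with $2\le j\le l$ are monomials in $q$.

Divide each row $l>k$ of $y-H$ by $-2\pi zu_l$. If $A_j$ is the $j$-th row of $A$, the rows become
\begin{equation}\label{eq:rows}
\Big(y-a_k\frac{u_j}{u_k}\Big)e_j^T-A_j\quad(j\le k),\qquad
e_l^T-b_k\frac{u_{k+1}}{u_l}\,(ye_l^T-A_l)\quad(l>k),
\end{equation}
where the term containing $u_1$ is zero. Their determinant $Q_k$ is a polynomial in $y,a_k,b_k,q$, which we regard as independent variables. With $p_k(y)=\det(y-A^{(k)})$ and $p_0=1$, we have
\begin{equation}\label{eq:Qk}
Q_k|_{b_k=0}=\det(y-H^{(k)}),\qquad Q_k|_{b_k=0,\;q=0}=p_k(y)-a_kp_{k-1}(y).
\end{equation}
By strict interlacing, $p_k$ and $p_{k-1}$ are coprime, and $p_k-ap_{k-1}$ has a root in each of the $k$ real intervals cut out by the roots of $p_{k-1}$ when $a$ is real. So its roots are simple for every real $a$. They are also simple for every complex $a$ other than the finitely many critical values of $p_k/p_{k-1}$.

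\begin{lem}\label{lem:sheets}
\begin{enumerate}
\item[(i)] Let $2\le l\le n$. Near $(b_{l-1},q)=(0,0)$, the matrix $H$ has an eigenvalue $y_l=2\pi zu_l+t_l+O(b_{l-1})$ with eigenvector $e_l+O(b_{l-1})$. Both error terms are holomorphic in $(b_{l-1},q)$.
\item[(ii)] Suppose that $p_k-ap_{k-1}$ has simple roots. Near $(a_k,b_k,q)=(a,0,0)$, the spectrum of $H$ is simple. It consists of the \emph{large sheets} $y_{k+1},\dots,y_n$ and of $k$ \emph{small sheets}, which are holomorphic in $(a_k,b_k,q)$ and reduce at $b_k=0$ to the eigenvalues of $H^{(k)}$. All spectral projections $P_j$ and all reciprocals $(y_j-y_l)^{-1}$, $j\ne l$, are holomorphic in $(a_k,b_k,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $y=2\pi zu_l+\tilde y$, and divide each row $j\ne l$ of $y-H$ by $2\pi z(u_l-u_j)$. The reciprocal of this factor is $b_{l-1}$ times a function holomorphic near $q=0$. At $b_{l-1}=0$ the rows become $e_j^T$ $(j\neq l)$ and $\tilde ye_l^T-A_l$. The determinant is then $\tilde y-t_l$, and the kernel at $\tilde y=t_l$ is spanned by $e_l$. The implicit function theorem gives the eigenvalue, and cofactors give the eigenvector.

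(ii) Apply the same argument to the matrix \eqref{eq:rows}, using \eqref{eq:Qk}. At $b_k=0$ the $k$ eigenvectors so obtained are those of $H^{(k)}$, completed by zeros. Together with $e_{k+1},\dots,e_n$ they form a basis, so the projections are holomorphic. Finally, let $y_l$ be large, and let $y_j$ be either small or large with $j<l$. Then $b_{l-1}(y_l-y_j)$ is holomorphic and equals $1$ at $(a,0,0)$.
\end{proof}

Fix $\kappa\in(0,1)$ so small that (i), and (ii) with $a=0$, hold near the closed polydiscs of radius $\kappa$. For small $q$, the punctured $z$-plane is covered by the \emph{necks} and \emph{windows}
\[
\cN_k=\{|a_k|\le\kappa,\ |b_k|\le\kappa\}\quad(1\le k\le n),\qquad
\cW_k=\{\kappa\le|a_k|\le\kappa^{-1}\}\quad(2\le k\le n).
\]
Moving inward from $z=\infty$, one meets $\cN_1,\cW_2,\cN_2,\dots,\cW_n,\cN_n$ in this order. On $\cN_k$ we denote the small sheets by
\begin{equation}\label{eq:neck}
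y^{(k)}_j=\lambda^{(k)}_j+O(|a_k|+|b_k|),\qquad 1\le j\le k.
\end{equation}
Let $V^{(k)}_j(u,A)$ be the lift to $y^{(k)}_j$ of a counterclockwise circle in $\cN_k$ centered at $0$.

\subsection{Degeneration and periods}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
At $q=0$ the $z$-line becomes a chain of lines with coordinates $a_2,\dots,a_n$. Its nodes have the local models $a_kb_k=q_k$. Since $Q_{k+1}=-a_{k+1}Q_k$, the polynomial equations $Q_k=0$ agree on overlaps, and they extend the family $\Gamma(u,A)$ to $q=0$. By \eqref{eq:Qk}, the fiber over the $k$-th line is
\[
\Gamma^{(k)}:\quad a_k=\frac{p_k(y)}{p_{k-1}(y)},\qquad \omega=\frac{\I}{2\pi}\,y\,\frac{da_k}{a_k}.
\]
This is the projective $y$-line, punctured at the $k$ roots of $p_k$, the $k-1$ roots of $p_{k-1}$, and $\infty$.

Over the necks, $\Gamma(u,A)$ is unramified. Over $\cW_k$ it consists of the large sheets and of a small perturbation of a compact part of $\Gamma^{(k)}$, on which $\partial_{a_k}(p_k-a_kp_{k-1})=-p_{k-1}\ne0$. So $\Gamma(u,A)$ is smooth for small $q$.

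For $2\le k<n$, each small sheet over $\cN_k$ is a copy of the annulus $a_kb_k=q_k$, and $V^{(k)}_j(u,A)$ is its vanishing cycle. For all $k\ge2$, the cycle becomes at $q=0$ a loop around the puncture $y=\lambda^{(k)}_j$ of $\Gamma^{(k)}$. For $k=1$ it becomes a loop around the puncture $y=t_1$ of $\Gamma^{(2)}$.

The period $Z(V^{(k)}_j)$ is minus the average of $y^{(k)}_j$ over the circle. Only the powers of $a_kb_k$ in the Taylor series survive averaging, so the period is $-\lambda^{(k)}_j+O(|q|)$. Since $H(\bar z)=H(z)^\dagger$, we have $y^{(k)}_j(\bar z)=\overline{y^{(k)}_j(z)}$. Hence the period is real, and
\begin{equation}\label{eq:half}
\re\int_{\text{upper half of }V^{(k)}_j}\omega=\tfrac12Z\big(V^{(k)}_j\big).\qedhere
\end{equation}
\end{proof}

For small $q$, the numbers $-Z(V^{(k)}_j)$ therefore interlace strictly. This is the same as \eqref{eq:rhombus} for the numbers $-\frac12Z(C^{(k)}_i)$. So the last assertion of Theorem \ref{thm:main} will follow from (b) and (c).

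\section{WKB asymptotics near the caterpillar line}\label{sec:wkb}

In this section we choose three paths, prove the WKB approximation along them, and evaluate the Wronskian \eqref{eq:wronskian}. Since $\Delta^{(1)}_1=e^{t_1/2\eps}$, we fix $i$ and $k$ with $k\ge2$.

\subsection{Three paths}

Choose $\theta\in(0,\pi)$ such that the ray $\arg a=\theta$ contains no nonzero critical value of any $p_m/p_{m-1}$. Put $r=\kappa/(2\pi u_k)$ and $z_*=re^{\I\theta}$.
\begin{itemize}
\item The path $\gamma_\pm$ runs along the real axis from $\pm\infty$ to $\pm r$, and then along the straight segment to $z_*$.
\item The path $\gamma_0$ runs along the ray $\arg z=\theta$ from $\infty$ to $z_*$.
\end{itemize}
For small $q$ the two segments lie in $\cN_k$. By compactness, Lemma \ref{lem:sheets} applies all along the three paths. On each path we label the sheets by $y_j=2\pi zu_j+t_j+o(1)$ at infinity, and we put
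\[
\tilde y_j=y_j-2\pi zu_j,\qquad \omega_j=\frac{\I}{2\pi}\,y_j\frac{dz}z .
\]
Sheet $j$ is then large in $\cN_m$ and $\cW_m$ for $m<j$, and small for $m\ge j$.

Call a function of $z$ and $u$ along a path \emph{regular} if, in each $\cN_m$ and $\cW_m$, it is given by a holomorphic function of $(a_m,b_m,q)$ on a fixed neighborhood as in Lemma \ref{lem:sheets}. Call it \emph{null} if moreover it vanishes at $a_m=b_m=0$ for each $m$. Regular functions are bounded, and their values at $z_*$ converge as $q\to0$. The product of a regular and a null function is null. Since $D=a_m\partial_{a_m}-b_m\partial_{b_m}$, the operator $D$ sends regular functions to null functions.

By Lemma \ref{lem:sheets}, the functions $P_j$, $(y_j-y_l)^{-1}$ and $\tilde y_j$ are regular. The value of $\tilde y_j$ at $a_m=b_m=0$ is a real constant, namely $t_j$ or an eigenvalue of $A^{(m)}$.

\begin{lem}\label{lem:null}
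If $\varphi$ is null, then $\int|\varphi|\,|dz/z|$ along the path is bounded uniformly in $u$. As $q\to0$, the integral $\int\varphi\,dz/z$ converges, and so does the value at $z_*$ of the solution of $DT=\varphi T$, $T(\infty)=\Id$.
\end{lem}

\begin{proof}
On $\cN_m$ we have $\varphi=O(|a_m|+|b_m|)$. For small $\sigma$, the parts of the path where $|a_m|,|b_m|\le\sigma$ for some $m$ thus contribute $O(\sigma)$ to $\int|\varphi|\,|dz/z|$. In the coordinates $a_m$, the rest of the path is a fixed finite union of compact arcs, on which $\varphi$ converges uniformly. Let $q\to0$ and then $\sigma\to0$.
\end{proof}

To the three paths we attach the index sets which occur in \eqref{eq:wronskian}:
\[
J_+=\{1,\dots,k-i\},\qquad J_-=\{1,\dots,i\},\qquad J_0=\{k+1,\dots,n\}.
\]

\begin{lem}\label{lem:dominance}
Choose $\kappa$ small, and then $q$ small.
\begin{enumerate}
\item[(i)] For $j\le k$, sheet $j$ arrives at $z_*$ as $y^{(k)}_j$ along $\gamma_+$, and as $y^{(k)}_{k+1-j}$ along $\gamma_-$. Hence $J_+$, $J_-$ and $J_0$ account for each sheet over $z_*$ exactly once.
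\item[(ii)] Along each path, in the direction of travel, $\re\omega_j\ge\re\omega_l$ whenever $j$ belongs to the index set of the path and $l$ does not.
\end{enumerate}
\end{lem}

\begin{proof}
On the real axis $H$ is Hermitian with simple spectrum. So $\re\omega_j=0$ there, and the eigenvalues keep the order they have at infinity: increasing in $j$ for $z>0$, and decreasing for $z<0$. This proves (i), and it proves (ii) on the real parts of the paths.

On $\gamma_0$ and on the two segments we have $|z|\ge cr$ and $|d\im z|\ge c|dz|$, where $c>0$ depends only on $\theta$. Since $\tilde y_j$ is bounded,
\[
\re\omega_j=-u_j\,d\im z+O(|dz/z|).
\]
For $j\le k<l$ we have $(u_l-u_j)r\to\infty$ as $q\to0$. So the sheets $l>k$ dominate the others on $\gamma_0$, where $\im z$ decreases. They are dominated by the others on the segments, where $\im z$ increases.

It remains to compare the small sheets on the segments. By \eqref{eq:neck}, on $y^{(k)}_j$ we have
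\[
\re\omega=-\frac{\lambda^{(k)}_j}{2\pi}\,d\arg z+O(\kappa)\,|dz/z|,
\]
and $|d\arg z|\ge c\,|dz/z|$. Along $\gamma_+$ the argument increases, so the lowest eigenvalues dominate. Along $\gamma_-$ it decreases, so the highest ones dominate. By (i), this is the claim.
\end{proof}

\subsection{The WKB approximation along a path}

On each path, define a primitive of $\omega_j$ by
\begin{equation}\label{eq:Z}
Z_j(z)=\I u_jz+\frac{\I t_j}{2\pi}\log(\pm z)+\frac{\I}{2\pi}\int_\infty^z(\tilde y_j-t_j)\frac{d\zeta}{\zeta}.
\end{equation}
Here $\log$ is the principal branch, and the minus sign is used on $\gamma_-$ only. Let $f_j=f_j^-$ on $\gamma_-$, and $f_j=f_j^+$ on the other two paths. By \eqref{eq:canonical}, $e^{-Z_j/\eps}f_j\to e_j$ at infinity along the path.

\begin{lem}\label{lem:wkb}
Let $J$ be the index set of one of the paths. For each $N\ge1$, uniformly for small $q$,
\[
\bigwedge_{j\in J}f_j(z_*)=\exp\Big(\eps^{-1}\sum_{j\in J}Z_j(z_*)\Big)\Big(\sum_{s<N}\eps^sv_s(u)+O(\eps^N)\Big).
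\]
The $v_s$ are bounded and converge as $q\to0$. Both $v_0$ and its limit are wedge products of nonzero vectors in the images of the projections $P_j(z_*)$, $j\in J$, or of their limits.
\end{lem}

\begin{proof}
Put $K=\sum_j(DP_j)P_j$. This is a null function, with $DP_j=[K,P_j]$ and $P_jKP_j=0$. Let $DT=KT$ and $T(\infty)=\Id$. Then $Te_j$ spans the image of $P_j$. By Lemma \ref{lem:null}, $T^{\pm1}$ is bounded and $T(z_*)$ has an invertible limit.

We look for formal series $X=\Id+\sum_{s\ge1}\eps^sX_s$ and $M=\sum_{s\ge1}\eps^sM_s$, with $M_s$ commuting with all $P_j$, such that
\begin{equation}\label{eq:formal}
\eps DX+X\Big(\frac{\I}{2\pi}H+\eps K+M\Big)=\frac{\I}{2\pi}HX .
\end{equation}
With $X_0=\Id$, the coefficient of $\eps^s$ gives
\[
\frac{\I}{2\pi}[H,X_s]-M_s=B_s,\qquad B_s=DX_{s-1}+X_{s-1}K+\sum_{0<m<s}X_{s-m}M_m .
\]
This is solved by
\[
M_s=-\sum_jP_jB_sP_j,\qquad X_s=\frac{2\pi}{\I}\sum_{j\ne l}\frac{P_jB_sP_l}{y_j-y_l}.
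\]
By induction, $X_s$ and $M_s$ are null for $s\ge1$. Also $M_1=0$, because $B_1=K$.

Truncate $X$ and $M$ after order $N$. Then $X$ has a bounded inverse for small $\eps$, and \eqref{eq:formal} holds up to $\eps^{N+1}$ times a polynomial in $\eps$ with null coefficients. So the vectors $g_j=(XT)^{-1}f_j$ solve
\[
Dg=\Big(\diag\Big(\frac{\I y_l}{2\pi\eps}+m_l\Big)_{l=1}^n+\eps^NR\Big)g,\qquad m_l=\sum_{s=2}^N\eps^{s-1}\tr(M_sP_l),
\]
where $\int|R|\,|dz/z|$ and $\int|m_l|\,|dz/z|$ are uniformly bounded. Put
\[
h=\exp\Big(-\sum_{j\in J}\Big(\frac{Z_j}\eps+\int_\infty^zm_j\frac{d\zeta}\zeta\Big)\Big)\bigwedge_{j\in J}g_j,\qquad e_J=\bigwedge_{j\in J}e_j .
\]
Then $h\to e_J$ at infinity, and $Dh=(\Lambda+\eps^N\hat R)h$. Here $\hat R$ is the action of $R$ on the exterior power, and $\Lambda$ is diagonal. Its entry at $e_{J'}$ is the sum of $\I y_l/2\pi\eps+m_l$ over $l\in J'$, minus the same sum over $l\in J$.

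Pair the elements of $J'\setminus J$ with those of $J\setminus J'$ and apply Lemma \ref{lem:dominance}(ii). This shows that the propagator $\mathcal E(z,\zeta)$ of $\Lambda$ is uniformly bounded when $z$ comes after $\zeta$ on the path. It also fixes $e_J$. Therefore
\[
h(z)=e_J+\eps^N\int_\infty^z\mathcal E(z,\zeta)\hat R(\zeta)h(\zeta)\frac{d\zeta}\zeta .
\]
For fixed $\eps$ the function $h$ is bounded, so $\sup|h-e_J|\le C\eps^N\sup|h|$. Hence $h=e_J+O(\eps^N)$.

Now return to $f_j=XTg_j$ and expand in $\eps$. The coefficients $v_s$ are polynomials in $T(z_*)$, in values of regular functions at $z_*$, and in integrals of null functions. So they are bounded and converge. The first one is $v_0=\bigwedge_{j\in J}T(z_*)e_j$.
\end{proof}

\subsection{Asymptotics of the minors}

The next proposition contains Theorem \ref{thm:main}(b).

\begin{pro}\label{pro:minor}
For each $N\ge1$, uniformly for small $q$,
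\begin{equation}\label{eq:minor}
\Delta^{(k)}_i(S_+)=e^{\delta(u)/\eps}\Big(\sum_{s<N}\eps^sc_s(u)+O(\eps^N)\Big),
\end{equation}
where $c_0(u)\ne0$ and $\re\delta(u)=-\frac12Z(C^{(k)}_i(u,A))$. As $u\to u_\cat(t)$, each $c_s$ converges, and the limit of $c_0$ is nonzero. There are real constants $\beta_m$ such that $\delta(u)-\I\sum_m\beta_m\log q_m$ converges as well.
\end{pro}

\begin{proof}
We evaluate \eqref{eq:wronskian} at $z_*$, and mark the functions $Z_j$ with the symbol of their path. By Liouville's formula,
\[
\det\Phi_+=\exp\Big(\eps^{-1}\sum_{j=1}^nZ^+_j\Big).
\]
For $l>k$ we have $Z^0_l(z_*)=Z^+_l(z_*)$. Indeed, by Lemma \ref{lem:sheets}(i), the form integrated in \eqref{eq:Z} is holomorphic on a disc about $\infty$ containing both paths. Applying Lemma \ref{lem:wkb} to the three groups of columns, we get \eqref{eq:minor} with
\begin{equation}\label{eq:delta}
\overline{\delta(u)}=\sum_{j=1}^iZ^-_j(z_*)-\sum_{j=k-i+1}^kZ^+_j(z_*).
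\end{equation}
The coefficients $c_s$ converge. By Lemma \ref{lem:dominance}(i), $\overline{c_0}$ is the determinant of a basis of eigenvectors, so it is nonzero, and the same holds for its limit.

The numbers $Z_j^\pm(\pm r)$ are purely imaginary. By Lemma \ref{lem:dominance}(i), both sums in \eqref{eq:delta} involve the sheets $y^{(k)}_j$ with $k-i<j\le k$. So $\re\delta$ is the real part of the sum of the integrals of $\omega$ on these sheets, taken from $-r$ through $z_*$ to $r$. This path deforms in $\cN_k$ to the upper half-circle, traversed clockwise. By \eqref{eq:half}, $\re\delta=-\frac12Z(C^{(k)}_i)$.

Finally, consider the three terms of \eqref{eq:Z} at $z_*$, for $j\le k$. The first converges, since $u_kz_*$ is constant. In the second, $\log(\pm z_*)$ is a constant plus $\sum_{m=2}^{k-1}\log q_m$. In the third, $\tilde y_j-t_j$ is regular and takes a real constant value $\varphi_m$ at $a_m=b_m=0$, with $\varphi_1=0$. Subtract $\varphi_m$ from the integrand on $\cN_m$, for $2\le m<k$. This changes the integral by $\sum_m\varphi_m\log(q_m/\kappa^2)$, and what is left converges by the proof of Lemma \ref{lem:null}. So the divergent part of $\delta$ is $\I$ times a real linear combination of the $\log q_m$.
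\end{proof}

\section{Stokes matrices on the caterpillar line}\label{sec:line}

In this section $\eps$ is fixed and $q\to0$. We first locate the eigenvalues which enter the regularizing matrix $U$, and then take the limit along a sequence on which $U\to\Id$.

\subsection{Eigenvalues of the corners}

The limit in the next lemma is due to Xu \cite{Xu}. We prove it directly, by an invariant cone argument.

\begin{lem}\label{lem:eigen}
For fixed $\eps$, the eigenvalues of $S^{(k)}$ are $e^{\lambda^{(k)}_j/\eps}+O(q_k^{1/2})$ if $2\le k<n$. For $k=1$ and $k=n$ there is no error term.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Let $2\le k<n$, and now put $r=(u_ku_{k+1})^{-1/2}$. Split vectors as $f=(f_\le,f_>)\in\mathbb C^k\oplus\mathbb C^{n-k}$. By \eqref{eq:stokes}, the first $k$ columns of $\Phi_+$ and of $\Phi_-$ span the same space $\mathcal L$ of solutions in the lower half-plane. Put
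\[
\alpha=\frac{\|A\|}{2\pi r},\qquad g=\frac{u_{k+1}-u_k}2,\qquad \eta=\frac{2\alpha}g=O(q_k^{1/2}),
\]
and assume $\eta\le1$. We claim that $|f_>|\le\eta|f_\le|$ on the closed lower half of the circle $|z|=r$, for every $f\in\mathcal L$.

Let $z_0$ be a point of this half-circle. Along the ray $z=z_0-\I\tau$, $\tau\ge0$, we have $|z|\ge r$ and $\eps\,df/d\tau=(u+A/2\pi z)f$. By \eqref{eq:canonical}, the vector $h=e^{-(u_k+g)\tau/\eps}f$ tends to $0$ as $\tau\to\infty$. Moreover,
\[
\frac\eps2\frac d{d\tau}\big(|h_>|^2-\eta^2|h_\le|^2\big)\ge(g-\alpha)\big(|h_>|^2+\eta^2|h_\le|^2\big)-\alpha(1+\eta^2)|h_\le||h_>|\ge0,
\]
because $2\eta(g-\alpha)\ge2\alpha\ge\alpha(1+\eta^2)$. So $|h_>|^2-\eta^2|h_\le|^2$ increases to $0$, and the claim follows.

On the half-circle $z=re^{-\I\phi}$, $0\le\phi\le\pi$, the equation is $2\pi\eps\,df/d\phi=Hf$. By the claim, and since $ru_k=q_k^{1/2}$, its first $k$ rows give
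\[
2\pi\eps\,\frac{df_\le}{d\phi}=\big(A^{(k)}+O(q_k^{1/2})\big)f_\le\qquad(f\in\mathcal L).
\]
Integrating, and using \eqref{eq:stokes} at $z=-r$, we obtain
\[
\Phi_-(-r)^{(k)}\,S_+^{(k)}=\big(e^{A^{(k)}/2\eps}+O(q_k^{1/2})\big)\,\Phi_+(r)^{(k)} .
\]
The matrices $\Phi_\pm(\pm r)$ are unitary, so by the claim their corners are unitary up to $O(\eta^2)$. Hence the singular values of $S_+^{(k)}$ are $e^{\lambda^{(k)}_j/2\eps}+O(q_k^{1/2})$. Since $S^{(k)}=(S^{(k)}_+)^\dagger S^{(k)}_+$, this is the assertion. For $k=n$ there is no component $f_>$, and we let $r\to0$ in the same computation.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For $n=2$ we have $S^\reg_+=S_+$, so (b) and Lemma \ref{lem:eigen} apply directly. Let $n\ge3$, and fix $i$, $k$ and $\eps$. Take $u_2=t$ and $q_2=\dots=q_{n-1}=e^{-\tau}$, so that $\log\rho_m=\tau+O(e^{-\tau})$. By Dirichlet's theorem on simultaneous approximation, there is a sequence $\tau\to\infty$ along which $e^{\I\tau x}\to1$ for each of the finitely many real numbers
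\[
x=\frac{\lambda^{(m)}_j}{2\pi\eps},\qquad x=\frac{t_l}{2\pi\eps},\qquad x=\frac1\eps\sum_m\beta_m .
\]
By Lemma \ref{lem:eigen}, every eigenvalue of the Hermitian matrix $L_m$ lies within $O(e^{-\tau/2})$ of some $\lambda^{(m)}_j/\eps$ or $t_l/\eps$. So along this sequence each factor of $U$ in \eqref{eq:U} is a unitary matrix whose eigenvalues tend to $1$. Thus $U\to\Id$, and $S\to S^\reg$.

Lemma \ref{lem:eigen} now gives the eigenvalues of $(S^\reg)^{(m)}$ for every $m$. In particular $S^\reg$ is positive definite, and $S_+\to S_+^\reg$ by continuity of the Cholesky factorization.

Let $\delta^\cat$ and $c_s^\cat$ be the limits of $\delta(u)-\I\sum_m\beta_m\log q_m$ and $c_s(u)$ in Proposition \ref{pro:minor}. They depend neither on $\eps$ nor on the sequence. Along our sequence, $e^{\delta(u)/\eps}\to e^{\delta^\cat/\eps}$. The remainder in \eqref{eq:minor} is uniform in $u$, so in the limit
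\[
\Delta^{(k)}_i(S^\reg_+)=e^{\delta^\cat/\eps}\Big(\sum_{s<N}\eps^sc^\cat_s+O(\eps^N)\Big),\qquad c_0^\cat\neq0,
\]
for all small $\eps$, with the same constant in the remainder. This is a WKB expansion. By part (a),
\[
\re\delta^\cat=-\frac12\lim_{u\to u_\cat(t)}Z\big(C^{(k)}_i(u,A)\big)=\frac12\sum_{j=k-i+1}^k\lambda^{(k)}_j .\qedhere
\]
\end{proof}

\end{document}
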